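\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathcal R}
\newcommand{\Menu}{\mathcal E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}

\title{Information Aggregation with Arbitrary Costs of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a market scoring rule aggregates information if strategic traders can buy a private signal at every turn. \citet{GM} characterize aggregation by a myopic test, $\kappa$ separability, assuming that learning in stages is never cheaper than learning at once. Without that assumption their characterization fails. For any cost function defined on all signals, we show that information aggregates in all Nash equilibria if and only if the security satisfies a strictly weaker condition, \emph{sequential $\kappa$ separability}. We then show that their converse does not extend to Perfect Bayesian equilibrium, even under their assumptions. It does extend once the cost is multiplied by $1/(1-\delta)$, where $\delta$ is the discount factor per round, and this factor is optimal to first order in $\delta$. Finally, for each information structure we identify exactly the securities that aggregate when information is cheap.
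\end{abstract}

\section{Introduction}

When does a price come to reflect everything that traders know? For a market scoring rule with infinitely many trading dates, \citet{Ostrovsky} proved that this happens in every equilibrium exactly when the security is \emph{separable}: no prior makes all traders agree on its expected value while its payoff remains uncertain. \citet{GM}, henceforth GM, allow traders to buy signals at a cost $\kappa$. Their main theorem replaces separability with \emph{$\kappa$ separability}, which disregards any agreement at which some trader would profit from buying one signal and trading on it immediately.

That theorem leaves three matters unsettled. First, its converse assumes that any sequence of signals can be replaced by a single signal that costs no more. \citet{BZ} observe that the commonly used costs which, like those of GM, are independent of the buyer's prior all violate this kind of requirement. Second, the converse delivers only a Nash equilibrium, while Ostrovsky's delivers a Perfect Bayesian equilibrium (PBE). GM point out this difference and do not resolve it. Third, their classification for cheap information ranges over all information structures at once, so it does not decide whether a given market with tied payoffs aggregates.

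Our main result, Theorem \ref{t:main}, removes the assumptions on the cost. The correct test lets a trader buy signals for several rounds and then trade \emph{once}. Call an agreement \emph{quiet} if no such plan is profitable. We prove that public beliefs converge to a quiet agreement in every Nash equilibrium. Conversely, if the cost is defined on all signals, with infinite values allowed, every quiet agreement can last forever. The resulting characterization contains that of GM, and the two can be far apart: in Example \ref{e:bits} the security fails their test at every cost, yet it aggregates whenever the cost is low. If some signals are excluded altogether, our condition remains sufficient, and it remains necessary in several leading cases. Proposition \ref{p:menu} shows that necessity cannot be extended to every menu of signals.

Theorem \ref{t:pbe} concerns credibility. Let $\delta<1$ be the discount factor between two turns of the same trader. Under the assumptions of GM, failure of $\kappa$ separability at marginal cost $c$ yields a PBE without aggregation at marginal cost $c/(1-\delta)$. The surcharge cannot be dropped, and for small $\delta$ it cannot be reduced by any fixed fraction. Hence $\kappa$ separability is not necessary for aggregation in all PBE.

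Theorem \ref{t:cheap} shows that the two solution concepts agree when information is cheap. For each security and information structure, aggregation is then decided by one condition, which involves neither the cost nor the discount factor.

\subsection{Literature}

Separability originates with \citet{DS}, and the trading mechanism is due to \citet{Hanson}. Ostrovsky's theorem has been extended to several securities by \citet{CRV} and to ambiguity averse traders by \citet{GIK}, in both cases with exogenous information. \citet{SYY} design markets that reward costly and timely information. The closest paper to ours is GM, whose model we use throughout.

Several ingredients are borrowed. That continuation payoffs vanish and traders agree in the limit is shown as in \citet{Ostrovsky}. From GM we take the equilibrium in which everyone repeats the last price, the merging of signals under Assumption \ref{a:slp}, and the idea that only nearly certain beliefs survive cheap information. The single-trade problem is a sampling problem in the sense of \citet{Wald}. Our main new step shows that a trader can carry out such sampling unnoticed, late in \emph{any} equilibrium. It uses the chain rule for relative entropy, much as \citet{Gossner} does for reputations.

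Section \ref{s:model} sets out the model and Section \ref{s:main} states the characterization. Section \ref{s:pbe} treats PBE, Section \ref{s:class} classifies securities, and Section \ref{s:end} concludes. Proofs are in the Appendix.

\section{The Model}\label{s:model}

\subsection{Preliminaries}

There are finitely many states $\omega\in\Omega$ and $n\ge2$ risk neutral traders. Trader $i$ observes the cell $\Pi_i(\omega)$ of a partition $\Pi_i$, and $\bigcap_i\Pi_i(\omega)=\{\omega\}$. The common prior may be any $\mu\in\Delta(\Omega)$, with null states deleted from the game. The security is a non-constant function $X:\Omega\to\mathbb R$.

\subsection{Trading Environment}

Prices lie in $Y=[\min X,\max X]$ and start at $y_0$. At dates $k=1,2,\dots$ the traders take turns publicly announcing a price $y_k$. We write $k\equiv i$ if date $k$ belongs to trader $i$, and $y^k=(y_1,\dots,y_k)$. The announcement at date $k$ earns $s(y_k,X)-s(y_{k-1},X)$. The scoring rule $s$ is fixed, continuous and strictly proper, meaning that $E_pX$ is the unique maximizer of $y\mapsto E_ps(y,X)$ for every $p\in\Delta(\Omega)$. Put
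\[
g(p,y)=E_p\big[s(E_pX,X)-s(y,X)\big],\qquad M=\max_{y,y',\omega}|s(y,X(\omega))-s(y',X(\omega))| .
\]
The function $g$ is continuous and nonnegative, and it vanishes exactly when $y=E_pX$.

\subsection{Cost of Information}

A signal $\R$ specifies a distribution $\R(\cdot|\omega)$ on a countable set of realizations for each state. Traders choose from a Borel menu $\Menu$ of signals, and $\R$ costs $cK(\R)$, where $c>0$ and $K:\Menu\to[0,\infty]$ is Borel. Write $\kappa=(K,c)$. Given the state and the signals chosen, realizations are independent. Our only standing requirement is that $\Menu$ contains an uninformative signal $\R_0$ with $K(\R_0)=0$.

GM also require that $\Menu$ is compact and that $K$ is continuous, increasing in informativeness, and at most quadratic near $\R_0$. For their converse they add the following, which we impose only where we say so.

\begin{assumption}\label{a:slp}
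Fix any belief $p$ and any procedure that buys one signal and then a second one, chosen after seeing the first realization. Some single signal generates the same distribution of posteriors from $p$ and costs no more than the procedure does in expectation under $p$.
\end{assumption}

\subsection{The Game}

At each of his turns a trader privately buys a signal $\R_k$, privately sees its realization, and announces $y_k$. Strategies are measurable and may use private randomization. A trader is \emph{idle} if he buys $\R_0$ and repeats the last price. Let
\[
u_k=E\big[s(y_k,X)-s(y_{k-1},X)-cK(\R_k)\big],\qquad
U_i=\liminf_{\ell\to\infty}\sum_{k\le \ell,\;k\equiv i}\beta^ku_k ,
\]
where $\beta\in(0,1]$. The lower limit matters only if $\beta=1$. Nash equilibrium refers to the payoffs $U_i$. The discount factor per round is $\delta=\beta^n$.

Information \emph{aggregates} if $y_k\to X$ in probability. The \emph{public belief} $\mu_k$ is the conditional distribution of $\omega$ given $y^k$. It is a bounded martingale, so it converges almost surely to some $\mu_\infty$.

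\subsection{Separable and $\kappa$ Separable Securities}

A belief $\mu$ is a \emph{consensus} with value $v$ if $E_\mu[X|P]=v$ for every cell $P$ of every trader with $\mu(P)>0$. It is \emph{degenerate} if $X$ is constant on its support. The security is \emph{separable} if every consensus is degenerate.

At a consensus there is \emph{no information acquisition} if $E\,g(p',v)\le cK(\R)$ for each such cell $P$ and each $\R\in\Menu$, where $p'$ is the random posterior that $\R$ generates from $\mu(\cdot|P)$. The security is \emph{$\kappa$ separable} if every consensus with no information acquisition is degenerate. Theorem 1 of GM says that $\kappa$ separability is sufficient for aggregation in all Nash equilibria under all priors, and that it is necessary under Assumption \ref{a:slp}.

\begin{example}\label{e:bits}
Let $\Omega=\{0,1\}^3$ and let trader $i\in\{1,2,3\}$ observe the bit $\omega_i$. Besides $\R_0$ there are three signals, each revealing one bit, with $K=1$. Let
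\[
X(\omega)=(-1)^{\omega_1+\omega_2+\omega_3}(1+\omega_1+2\omega_2+4\omega_3).
\]
\end{example}

Under the prior proportional to $1/|X|$, the expectation of $X$ given any two bits is zero. One signal is therefore worthless, and $X$ fails to be $\kappa$ separable for every $c>0$. Two signals, however, reveal the state. Corollary \ref{c:class} below implies that for small $c$ this market aggregates in every Nash equilibrium, under every prior.

\subsection{Sequentially $\kappa$ Separable Securities}

A \emph{plan} $\pi$ buys signals $\R^0,\dots,\R^T$, one per round, and makes a single announcement $a\in Y$ in round $T$. The signals, the stopping round $T$ and the announcement may depend on the realizations seen so far and on private randomization. We require $T$ to be bounded. The value of the plan at belief $p$ and price $v$ is
\[
W_\pi(p,v)=E_p\Big[\delta^T\big(s(a,X)-s(v,X)\big)-c\sum_{t=0}^T\delta^tK(\R^t)\Big].
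\]

\begin{definition}
A consensus $\mu$ with value $v$ is \emph{$(\kappa,\delta)$-quiet}, or simply \emph{quiet}, if $W_\pi(\mu(\cdot|P),v)\le0$ for every plan $\pi$ and every cell $P$ with $\mu(P)>0$. The security is \emph{sequentially $\kappa$ separable} if every quiet consensus is degenerate.
\end{definition}

The definition involves only one-person decision problems. Restricting it to plans with $T=0$ gives back $\kappa$ separability.

\begin{proposition}\label{p:compare}
A $(\kappa,1)$-quiet consensus is $(\kappa,\delta)$-quiet, and at a $(\kappa,\delta)$-quiet consensus there is no information acquisition. Under Assumption \ref{a:slp} the three properties are equivalent. Hence $\kappa$ separability implies sequential $\kappa$ separability, and under Assumption \ref{a:slp} they coincide.
\end{proposition}

\section{Main Result}\label{s:main}

\begin{theorem}\label{t:main}
Fix $\Pi$, $\Menu$, $\kappa$ and $\beta\in(0,1]$.
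\begin{enumerate}
\item[(a)] For every prior and every Nash equilibrium, $\mu_\infty$ is almost surely a quiet consensus and $y_k\to E_{\mu_\infty}X$ in probability. In particular, a sequentially $\kappa$ separable security aggregates information in every Nash equilibrium.
\item[(b)] Suppose that at least one of the following holds:
\begin{enumerate}
\item[(A)] $\Menu$ contains a signal that reveals $X$, at any cost in $[0,\infty]$;
\item[(B)] the cells of any $n-1$ traders jointly determine $X$;
\item[(C)] $\beta=1$;
\item[(D)] Assumption \ref{a:slp}.
\end{enumerate}
Then for every quiet consensus $\mu$ and every $y_0$, the game with prior $\mu$ has a Nash equilibrium with $y_k=E_\mu X$ for all $k\ge1$. Consequently, information aggregates in all Nash equilibria under all priors if and only if $X$ is sequentially $\kappa$ separable.
\end{enumerate}
\end{theorem}

Condition (A) is automatic when $K$ is defined on all signals, so the characterization covers every such cost function. Case (D) is the theorem of GM. The theorem also measures how badly aggregation can fail. Since $E(y_k-X)^2\to E\operatorname{Var}_{\mu_\infty}(X)$, under any of (A)--(D) the supremum of the limiting squared error over priors and equilibria equals $\sup\{\operatorname{Var}_\mu(X):\mu\text{ is quiet}\}$.

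The difficulty in part (a) is that a plan takes time. While he samples, a trader must keep announcing prices. If these look unusual, the others may react and destroy his opportunity. Idleness may be unusual, because equilibrium prices need never stop moving. Nor can he follow his equilibrium strategy, which may call for different signals. Instead, he draws each announcement from the distribution that an outside observer predicts for it. Prices convey only a bounded amount of information about $\omega$ in total, so late in the game this imitation is almost undetectable. It is also almost free, because prices converge.

Part (b) explains why only one trade counts. Under (A) or (B), the others can answer the first price movement by setting the price to $X$, which leaves nothing more to earn. Under (A) this threat may use a signal of infinite cost. The next result avoids that, at the expense of a single value of $c$. Let $\bar c$ be the infimum of those $c$ for which $X$ is not sequentially $(K,c)$ separable.

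\begin{proposition}\label{p:finite}
Suppose that for every $j$ some signal of finite cost allows $X$ to be guessed with error probability at most $1/j$ in each state. If $c<\bar c$, every Nash equilibrium aggregates. If $c>\bar c$, some prior admits a Nash equilibrium that does not aggregate and uses only signals of finite cost, on and off the path.
\end{proposition}

One might hope that part (b) holds for every menu. It does not.

\begin{proposition}\label{p:menu}
For every $n\ge3$ and $\beta\in(0,1)$ there is a market with a finite menu in which $X$ is not sequentially $\kappa$ separable, yet every Nash equilibrium aggregates under every prior. If a signal revealing $X$ is added to the menu at any cost above $M$, some prior admits a Nash equilibrium that does not aggregate.
\end{proposition}

So for general menus the answer can depend on whether an infinitely expensive signal exists. No criterion that refers only to signals of finite cost can be exact for all menus.

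\section{Perfect Bayesian Equilibrium}\label{s:pbe}

In a PBE each trader has, at each of his information sets, a belief about the state and the others' private histories. It is concentrated on what his information allows and is updated by Bayes' rule whenever possible. His continuation strategy must be optimal for that belief. In this section $\beta<1$. To ensure that best replies exist off the path we use the following.

\begin{assumption}\label{a:compact}
The menu $\Menu$ is compact in total variation and $K$ is lower semicontinuous.
\end{assumption}

\begin{theorem}\label{t:pbe}\leavevmode
\begin{enumerate}
\item[(a)] Let Assumption \ref{a:compact} hold and put $\kappa'=(K,(1-\delta)c)$. If $\mu$ is $(\kappa',1)$-quiet, the game with prior $\mu$ and cost $\kappa=(K,c)$ has a PBE with $y_k=E_\mu X$ for all $k\ge1$. In particular, if Assumption \ref{a:slp} holds and $X$ is not $\kappa'$ separable, some prior admits a PBE that does not aggregate.
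\item[(b)] For each $\theta\in(0,1)$ there is $\delta_0>0$ with the following property. Whenever $n\ge3$ and $0<\beta^n\le\delta_0$, there is a market in which $X$ is not $(K,(1-\theta\delta)c)$ separable, yet at cost $(K,c)$ no prior admits a PBE that fails to aggregate. The market uses the quadratic scoring rule and satisfies Assumption \ref{a:compact} and all assumptions of GM.
\end{enumerate}
\end{theorem}

In part (a) the others treat a price movement as a mistake and undo it, as in \citet{Ostrovsky}. GM note that an informed deviator can then profit in every round. The factor $1/(1-\delta)$ pays for these repeated profits.

In part (b) the security is in particular not $(K,c)$ separable. The converse of GM is therefore false for PBE, and this happens for every $\beta<1$ once there are enough traders. The construction rests on a dilemma. One type of the last trader is certain that the deviator's price is too low, so he must raise it. If his other types do the same, the deviator repeats his trade. If they act differently, the deviator learns the state, which the others cannot identify. Beyond the Nash property, the proof uses only that no trader makes an announcement that is strictly dominated given his cell. It is therefore insensitive to how beliefs off the path are restricted.

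\section{Classification of Securities}\label{s:class}

We now fix $X$ and $\Pi$ and ask whether cheap information is enough.

\begin{definition}
The security is \emph{anchored} under $\Pi$ if there are a non-degenerate consensus $\mu$, with value $v$, and a payoff $d$ such that
\begin{enumerate}
\item[(i)] $\mu(X=d\,|\,P)>0$ for every cell $P$ with $\mu(P)>0$;
\item[(ii)] no state in the support of $\mu$ has a payoff strictly between $v$ and $d$.
\end{enumerate}
\end{definition}

We measure the informativeness of a signal by the squared Hellinger distance
\[
H(\R)=\max_{\omega,\omega'}\sum_\tau\Big(\sqrt{\R(\tau|\omega)}-\sqrt{\R(\tau|\omega')}\Big)^2 .
\]

\begin{theorem}\label{t:cheap}
Fix $\Pi$, $\Menu$, $K$ and $\beta\in(0,1]$.
\begin{enumerate}
\item[(a)] Suppose that for any two states with different payoffs, some signal of finite cost has different distributions in these states. If $X$ is not anchored, there is $c_0>0$ such that for $c<c_0$ every Nash equilibrium aggregates, under every prior.
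\item[(b)] Suppose that $K(\R)\ge bH(\R)$ and $g(p,y)\le L(E_pX-y)^2$ for some constants $b,L>0$. If $X$ is anchored, then for every $c>0$ some prior admits a Nash equilibrium that does not aggregate. If $\beta<1$ and Assumption \ref{a:compact} holds, it can be chosen to be a PBE.
\end{enumerate}
\end{theorem}

None of (A)--(D) is needed here. The bound on $g$ holds for every twice continuously differentiable scoring rule. Since relative entropy dominates squared Hellinger distance, the bound on $K$ holds for mutual information at a fixed full-support prior, and for the cost of \citet{PST} with positive weights. As $H\le2$, it also holds whenever informative signals carry a fixed fee.

\begin{corollary}\label{c:class}
Under the hypothesis of Theorem \ref{t:cheap}(a), a security with pairwise distinct payoffs aggregates in all Nash equilibria for small $c$. Under the hypotheses on $K$ and $g$ in Theorem \ref{t:cheap}(b), and for any $c>0$, a security with two payoffs aggregates in all Nash equilibria under all priors if and only if it is separable.
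\end{corollary}

The first statement is the conclusion that GM draw from their Proposition 1, now also for menus such as that of Example \ref{e:bits}, where $\kappa$ separability never holds. The second says that costly signals never enlarge the set of yes-or-no contracts that are guaranteed to aggregate. Between these extremes, ties in payoffs can be harmless.

\begin{example}
Let $X=(0,3,0,3,1,2)$ on states $1,\dots,6$, with partitions $\{\{1,2\},\{3,4\},\{5,6\}\}$ and $\{\{2,3\},\{4,5\},\{6,1\}\}$.
\end{example}

At a consensus, the numbers $\mu(\omega)(X(\omega)-v)$ sum to zero on each cell. The non-degenerate consensuses are therefore the beliefs proportional to $1/|X-v|$ with $1<v<2$. So $X$ is not separable, and it belongs to the class that GM show can fail at every cost for some $\Pi$. Here, however, (ii) forces $d\in\{1,2\}$, and the first cell contains neither payoff. The security is not anchored, and cheap information makes it aggregate.

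\section{Concluding Remarks}\label{s:end}

Aggregation in Nash equilibrium is governed by a sampling problem with a single trade, whatever the cost function. Requiring threats to be credible can make a market aggregate at strictly higher costs. It does not change which markets aggregate when information is cheap.

Two limitations remain. We do not determine the exact PBE threshold of a given market, and we prove the factor $1/(1-\delta)$ optimal only to first order as $\delta\to0$. Also, as in Ostrovsky and GM, statements about all equilibria do not assert that an equilibrium exists under every prior.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{p:compare}}

Given a plan, abandon it before each round $t\ge1$ with probability $1-\delta$, by buying $\R_0$ and announcing $v$. The undiscounted value of the new plan is the discounted value of the old one. This gives the first implication. Plans with $T=0$ give the second.

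Now let Assumption \ref{a:slp} hold. By conditioning on the randomization, it suffices to consider deterministic plans. We claim that, at any belief, such a plan can be replaced by one signal with the same distribution of final posteriors and no greater undiscounted expected cost. This follows by induction on the bound on $T$: replace the continuation after each first realization by one signal, using $\R_0$ if the plan stops, and then apply Assumption \ref{a:slp}. The final announcement earns at most $g(p',v)$ at posterior $p'$. Hence a consensus with no information acquisition is $(\kappa,1)$-quiet. \qed

\subsection{Three Lemmas}

Fix a Nash equilibrium, and let $\Prob$ be the law of $(\omega,y_1,y_2,\dots)$. For $k\equiv i$ put
\[
V_k=\beta^{-k}\Big(U_i-\sum_{j<k,\;j\equiv i}\beta^ju_j\Big).
\]
By the Nash property, a deviation that starts at date $k$ and is eventually idle earns at most $V_k$ from then on, in ex ante expectation and discounted to date $k$.

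\begin{lemma}\label{l:vanish}
$V_k\to0$.
\end{lemma}

\begin{proof}
A trader can be idle from any date on. So $U_i$ is at least each partial sum in its definition, including the empty one, and every $u_k$ is finite. Scores telescope and costs are nonnegative, so any sum of consecutive $u_k$ is at most $M$.

If $\beta=1$, the partial sums are bounded above by their lower limit $U_i$, so they converge to it. Since $U_i\ge0$ and $\sum_iU_i\le M$, the limit is finite and $V_k\to0$.

If $\beta<1$, the number $\Psi_k=\sum_{t\ge0}\beta^tu_{k+t}$ is the sum of all traders' continuation payoffs, each of which is nonnegative. Thus $0\le V_k\le\Psi_k$. Moreover $\sum_{k\le\ell}\Psi_k\le M/(1-\beta)$ for all $\ell$.
\end{proof}

The next lemma is a form of Kuhn's theorem \citep{Aumann}.

\begin{lemma}\label{l:kernel}
A strategy of trader $i$ determines kernels $\alpha_k(\cdot|\omega,y^{k-1})$, $k\equiv i$, that give the conditional law of $y_k$ given $(\omega,y^{k-1})$, whatever strategies the others use. If $\omega$ and $\omega'$ lie in one cell of $\Pi_i$ and no signal in $\Menu$ distinguishes them, the kernels can be taken equal at $\omega$ and $\omega'$.
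\end{lemma}

\begin{proof}
Let $\xi_i\in[0,1]^{\mathbb N}$ collect the uniform variables that generate $i$'s randomizations and signal realizations. Then $\omega,\xi_1,\dots,\xi_n$ are independent. For $k\equiv i$ we have $y_k=f_k(\omega,\xi_i,y^{k-1})$, where $f_k$ depends only on $i$'s strategy.

Let $\rho_{i,0}$ be the law of $\xi_i$. If $k\not\equiv i$, put $\rho_{i,k}=\rho_{i,k-1}$. If $k\equiv i$, give $\xi_i$ the law $\rho_{i,k-1}(\cdot|\omega,y^{k-1})$, let $\alpha_k$ be the law of $f_k$, and let $\rho_{i,k}(\cdot|\omega,y^k)$ be the conditional law of $\xi_i$ given $f_k=y_k$. All spaces are standard Borel, so measurable versions exist. This construction uses only $i$'s strategy.

Conditioning a product measure on a function of one coordinate changes only that factor. By induction, under any profile the law of $(\xi_i)_i$ given $(\omega,y^k)$ is $\bigotimes_i\rho_{i,k}$, which proves the first claim. For the second, the functions $f_k$ coincide at $\omega$ and $\omega'$.
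\end{proof}

Let $q_j(\cdot|y^{j-1})=\sum_\omega\mu_{j-1}(\omega)\alpha_j(\cdot|\omega,y^{j-1})$ be the public forecast of $y_j$ in equilibrium. Trader $i$ \emph{imitates} at date $j$ if he draws $y_j$ from $q_j$ using fresh randomness. For $k\equiv i$, let $\Q^k$ be the law of $(\omega,y_1,y_2,\dots)$ when $i$ imitates at all his dates $j\ge k$ and play otherwise follows the equilibrium.

\begin{lemma}\label{l:imitate}
There are numbers $\varepsilon_k\to0$ such that, for every $\ell$, the laws of $(\omega,y^\ell)$ under $\Prob$ and $\Q^k$ differ by at most $\varepsilon_k$ in total variation.
\end{lemma}

\begin{proof}
Let $I_j$ be the mutual information of $\omega$ and $y_j$ given $y^{j-1}$ under $\Prob$. It is the expected relative entropy of $\alpha_j$ with respect to $q_j$, and $\sum_jI_j\le\log|\Omega|$. By Lemma \ref{l:kernel}, $\Prob$ and $\Q^k$ have the same transition kernels except at $i$'s dates $j\ge k$, where $\alpha_j$ is replaced by $q_j$. By the chain rule, the relative entropy of the first law with respect to the second is
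\[
\sum_{k\le j\le\ell,\;j\equiv i}I_j\le\sum_{j\ge k}I_j\longrightarrow0 .
\]
Pinsker's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Part (a).} Write $v_k=E_{\mu_k}X$ and $v_\infty=E_{\mu_\infty}X$.

\emph{Step 1: the limit is a consensus.} At $k\equiv i$, trader $i$ can buy $\R_0$, announce $m_k=E_{\mu_{k-1}}[X|\Pi_i(\omega)]$, and then be idle. Hence
\[
E\,g\big(\mu_{k-1}(\cdot|\Pi_i(\omega)),y_{k-1}\big)\le V_k\to0 .
\]
By compactness and the properties of $g$, we get $m_k-y_{k-1}\to0$ in probability, and so in $L^1$. Conditioning on $y^{k-1}$ gives $v_{k-1}-y_{k-1}\to0$ in $L^1$. Thus $y_k\to v_\infty$ in probability. Also, along $k\equiv i$,
\[
E\sum_{P\in\Pi_i}\Big|\sum_{\omega\in P}\mu_{k-1}(\omega)\big(X(\omega)-v_{k-1}\big)\Big|=E|m_k-v_{k-1}|\to0 .
\]
By bounded convergence, $\mu_\infty$ is almost surely a consensus.

\emph{Step 2: the limit is quiet.} Fix a trader $i$, a cell $P\in\Pi_i$, and a plan $\pi$ whose signals have uniformly bounded cost. Let $W_\pi(\omega,v)$ be its value at the point mass on $\omega$, and define the continuous function
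\[
F(\nu)=\sum_{\omega\in P}\nu(\omega)W_\pi(\omega,E_\nu X),\qquad \nu\in\Delta(\Omega).
\]
For $k\equiv i$ let $B_k=\{\omega\in P,\ F(\mu_{k-1})>0\}$, and consider this deviation from date $k$. Outside $B_k$, trader $i$ is idle. On $B_k$ he buys the signals of $\pi$ at dates $k,k+n,\dots,k+nT$. He imitates at those before $k+nT$, announces $a$ at $k+nT$, and is idle afterwards.

Couple this play with a price path of law $\Q^k$, in which he imitates forever. On $B_k$ the two paths agree before date $k+nT$. Given $\omega$, the run of $\pi$ is independent of the coupled path. The deviation therefore earns $E_{\Q^k}Z_k$, where $Z_k(\omega,y_1,y_2,\dots)$ is $\mathbf 1_{B_k}$ times the expectation, over the run of $\pi$ in state $\omega$, of
\[
\sum_{t<T}\delta^t\big[s(y_{k+nt},X)-s(y_{k+nt-1},X)\big]
+\delta^T\big[s(a,X)-s(y_{k+nT-1},X)\big]-c\sum_{t\le T}\delta^tK(\R^t).
\]
The $Z_k$ are uniformly bounded and each depends on finitely many prices. By Lemma \ref{l:imitate}, $E_{\Q^k}Z_k-E_\Prob Z_k\to0$. Since $T$ is bounded, Step 1 shows that $Z_k-\mathbf 1_{B_k}W_\pi(\omega,v_{k-1})\to0$ in $\Prob$-probability. The subtracted term has expectation $E\,F(\mu_{k-1})^+$. By Lemma \ref{l:vanish},
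\[
E\,F(\mu_\infty)^+=\lim_{k\equiv i}E_{\Q^k}Z_k\le\lim V_k=0 .
\]

Let $\nu$ be any point in the support of the law of $\mu_\infty$. The consensuses form a closed set, so $\nu$ is one. By continuity, $F(\nu)\le0$. This holds for every $i$, every $P$ and every plan of bounded cost. If an arbitrary plan had positive value at $(\nu(\cdot|P),E_\nu X)$, its expected cost would be finite. Abandon it, announcing $E_\nu X$, just before it first buys a signal with $K>j$. By dominated convergence the value is still positive for large $j$, a contradiction. Hence $\nu$ is quiet.

Finally, $E(v_\infty-X)^2=E\operatorname{Var}_{\mu_\infty}(X)$. So information aggregates if and only if $\mu_\infty$ is almost surely degenerate.

\medskip
\emph{Part (b).} Let $v=E_\mu X$. The initial price only adds a constant to trader 1's payoff, so we may take $y_0=v$. On the path everyone buys $\R_0$ and announces $v$, earning zero. We show that a deviator $i$ expects at most zero from rounds $0,\dots,\ell$, for every $\ell$.

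\emph{Cases (A) and (B).} If $i$ is the first to announce a price other than $v$, the trader preceding him announces $X(\omega)$ at all later turns. Under (A) that trader buys the revealing signal. Under (B) the remaining traders other than $i$ tell him their cells by using a different price for each cell. Let $T$ be the first round in which $i$ departs from $v$, capped at $\ell$. Until then he learns nothing from prices, so on each of his cells his behavior through round $T$ is a plan, and its value is at most zero. In later rounds he faces the price $X(\omega)$ and cannot gain.

\emph{Cases (C) and (D).} Here $\mu$ is $(\kappa,1)$-quiet, by Proposition \ref{p:compare} in case (D). We show:
\begin{equation}\label{repeat}
\text{if $\mu$ is $(\kappa,1)$-quiet, permanent idleness is a Nash equilibrium for every $\beta$.}
\end{equation}
Against idle opponents the deviator learns nothing from prices and his scores telescope. His undiscounted payoff $S_t$ through round $t$ is thus an average, over his cells, of undiscounted values of plans. So $S_t\le0$. His discounted payoff through round $\ell$ is a positive multiple of $\sum_{t<\ell}(\delta^t-\delta^{t+1})S_t+\delta^\ell S_\ell\le0$. \qed

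\subsection{Proof of Proposition \ref{p:finite}}

The first claim is Theorem \ref{t:main}(a). Let $c>\bar c$ and choose a non-degenerate consensus, with value $v$, that is quiet at some $c'<c$. If $\beta=1$, use \eqref{repeat}. Otherwise put
\[
r(y)=\min_{p\in\Delta(\Omega)}\big\{(c/c'-1)g(p,v)+g(p,y)\big\},
\]
which is continuous, nonnegative, and positive for $y\ne v$. Modify the punishment in case (A). After a first departure to $y$, the preceding trader takes the least $j$ with $\delta M/((1-\delta)j)\le r(y)$, buys the signal with error $1/j$, and announces his guess forever.

The deviator's later rounds are then worth at most $\delta^Tr(y)$. At posterior $p$, his trade in round $T$ earns $g(p,v)-g(p,y)$, and $g(p,v)-g(p,y)+r(y)\le(c/c')g(p,v)$. His payoff is thus at most $c/c'$ times the value, at marginal cost $c'$, of the plan that buys the same signals and announces the posterior mean. That value is at most zero. \qed

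\subsection{Proof of Theorem \ref{t:pbe}(a)}

Let $v=E_\mu X$. Consider one person who starts with belief $p$, buys a signal $\R^t$ in each round, reaches the posterior $p_t$, and maximizes
\[
E\sum_{t\ge0}\delta^t\big[g(p_t,v)-cK(\R^t)\big].
\]
The state and action spaces are compact. The law of the posterior is weakly continuous in the belief and the signal. The expected reward is upper semicontinuous and bounded above. A discounted problem with these properties has an optimal stationary Borel policy $f$ \citep[Corollary 9.17.2]{BS}.

If $p=\mu(\cdot|P)$ for a cell $P$, the hypothesis gives $E\,g(p_t,v)\le(1-\delta)c\sum_{r\le t}EK(\R^r)$ under any policy. Multiplying by $\delta^t$ and summing over $t$ shows that the optimal value is zero. We may therefore set $f=\R_0$ at these finitely many beliefs.

At any information set, let the trader compute $p$ from $\mu$, his cell and his own signals, ignoring prices. He buys $f(p)$ and announces his posterior mean. He believes that the state has law $p$ and that the others have bought only $\R_0$. He thus expects them to announce $v$ from now on, in every state and whatever he does. Such announcements are uninformative and all others have probability zero, so the beliefs obey Bayes' rule whenever it applies.

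The current price only adds a constant to his payoff, and he expects the price $v$ at all his later turns. He therefore faces the problem above, and his strategy is optimal. On the path the price is always $v$. The last sentence of part (a) follows from Proposition \ref{p:compare}. \qed

\subsection{Proofs of Theorem \ref{t:pbe}(b) and Proposition \ref{p:menu}}

Both proofs use one market, with $s(y,x)=-(x-y)^2$. Fix an integer $N\ge72$, put $\eta=1/N$ and $m=4N+6$, and let $0<\varepsilon<\eta^2$. The states, payoffs and masses are as follows, where $r=1,\dots,m$ and $w$ is mass times payoff.
\[
\begin{array}{c|ccc|ccc|cc}
 & h_1&l_1&e_1&h_2&l_2&e_2&a_r&b_r\\\hline
X&1-\eta&-\frac12-\eta&\eta^2&\frac12-\eta&-1-\eta&\eta^2&\varepsilon&-\varepsilon\\
\text{mass}&2N&4N&6N^2&4N&2N&6N^2&1/\varepsilon&1/\varepsilon\\
w&2N-2&-2N-4&6&2N-4&-2N-2&6&1&-1
\end{array}
\]
Here $M=4$. Put $P_j=\{h_j,l_j,e_j\}$, $Q=P_1\cup P_2$ and $A=\{h_1,l_1,h_2,l_2\}$. The partitions are:
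\begin{itemize}
\item Trader 1 has the cells $P_1$, $P_2$ and $\{a_r,b_r\}$.
\item Trader 2 has the cells $Q$ and $\{a_r,b_{r+1}\}$, with indices modulo $m$.
\item Traders $3,\dots,n$ share a partition. One cell is $\{l_1,l_2,a_1,\dots,a_m\}$. For each $\omega\in\{h_1,h_2,e_1,e_2\}$, one cell consists of $\omega$ and $w(\omega)$ of the states $b_r$. These four numbers add up to $m$.
\end{itemize}
The partitions jointly determine the state, and $w$ sums to zero on every cell. The normalized masses thus form a non-degenerate consensus $\bar\mu$ with value $0$. Let $\bar p=\bar\mu(\cdot|Q)$, which does not depend on $\varepsilon$. Under $\bar p$ the event $A$ has probability $1/(N+1)$. Given $A\cap P_j$, the payoff has mean $-\eta$ and variance $1/2$. Also $\bar p(l_1|A)=1/3$ and $\bar p(l_2|A)=1/6$.

Let $\nu$ be any non-degenerate consensus, with value $v$. Then $z(\omega)=\nu(\omega)(X(\omega)-v)$ sums to zero on every cell. The pairs of traders 1 and 2 force $z(a_r)=-z(b_r)=t$ for a single number $t$. The cells of trader 3 give $z=tw$ at $h_j$ and $e_j$, and then $P_j$ gives $z=tw$ at $l_j$. Non-degeneracy means $t\ne0$. Therefore
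\begin{equation}\label{rigid}
\nu\text{ has full support},\qquad |v|<\varepsilon,\qquad \nu\propto w/(X-v).
\end{equation}

Let $\R_e$ be the signal that tells whether $\omega\in\{e_1,e_2\}$, with $K(\R_e)=1$. At $\bar\mu$, its gross value on each of $P_1$, $P_2$ and $Q$ is $(\eta^2+N\eta^4)/(N+1)=\eta^3$. On all other cells the variance of $X$ is $O(\varepsilon)$. We take $\varepsilon$ small enough that it is below $\eta^3$.

Fix a Nash equilibrium and a date $k\equiv1$. Suppose trader 1 learns that $\omega\in A$ and announces $y_k=-\eta$. A \emph{follow-up} is a rule for his next turn, at date $k+n$. Its \emph{worth} after $y^{k-1}$ is its expected net payoff when $\omega$ is drawn from $\bar p(\cdot|A)$ and the intervening prices are drawn from the kernels of Lemma \ref{l:kernel}. From now on $z=y_{k+n-1}$ denotes the price he then faces. In both menus used below, no signal distinguishes $l_1$ from $l_2$, and neither does the partition of any other trader. By Lemma \ref{l:kernel}, \emph{$z$ has the same law $\lambda$ in states $l_1$ and $l_2$.}

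\begin{lemma}\label{l:follow}
Suppose that every signal costs at most $1$ and that $c<\eta^3+\delta\Gamma/(N+1)$, where $c$ and $\Gamma$ do not depend on $\varepsilon$. For small $\varepsilon$, a Nash equilibrium aggregates if, for each $k\equiv1$, some follow-up is worth at least $\Gamma$ after almost every history at which $\mu_{k-1}$ has full support.
\end{lemma}

\begin{proof}
Fix $\zeta>0$. By \eqref{rigid} we can choose $\varepsilon<\zeta$ so small that $\|\nu(\cdot|Q)-\bar p\|_1<\zeta$ for every non-degenerate consensus $\nu$. Let $B_k$ be the event that $\omega\in Q$, $\mu_{k-1}$ has full support, $\|\mu_{k-1}(\cdot|Q)-\bar p\|_1<\zeta$ and $|y_{k-1}|<\zeta$. If aggregation fails, Theorem \ref{t:main}(a) and \eqref{rigid} give $\liminf_k\Prob(B_k)>0$.

On $B_k$, let trader 1 buy $\R_e$. If the state is $e_j$, he announces $\eta^2$. Otherwise he announces $-\eta$ and uses the follow-up. Apart from this he is idle from date $k$. His payoffs are bounded by an absolute constant, and the first one is Lipschitz in $y_{k-1}$. Given $B_k$ and the history, he therefore expects at least $\eta^3-c+\delta\Gamma/(N+1)-O(\zeta)$, with an absolute implied constant. For small $\zeta$ this is positive, which contradicts Lemma \ref{l:vanish}.
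\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pbe}(b)]
Choose $N$ with $N/(N+1)>\theta$. Let $\Menu=\{\R_0,\R_e\}$, where $\R_0$ has one realization, and let $c=\eta^3/(1-\theta\delta)$. The menu is finite and $K$ increases with informativeness. Every two-stage procedure is equivalent to $\R_0$, or is equivalent to $\R_e$ and costs at least as much. All the stated assumptions therefore hold. At marginal cost $(1-\theta\delta)c=\eta^3$ there is no information acquisition at $\bar\mu$.

Put $\rho=3\sqrt{\delta/(1-\delta)}$. Take $\delta$ small enough that $\rho\le1$, and take $\varepsilon\le\rho/3$. On the cell of trader $n$ that contains $h_j$ we have $X\ge-\varepsilon$. There, announcing $-\varepsilon$ instead of $z<-\rho$ gains at least $(z+\varepsilon)^2>4\delta/(1-\delta)$ in every state. This exceeds everything he could earn later, and he can be idle afterwards. No signal distinguishes the states of this cell. Hence in any PBE, on or off the path, $z\ge-\rho$ almost surely in states $h_1$ and $h_2$.

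Use the following follow-up, which buys no signal. If $z\ge-\rho$, announce $z-\eta$, which lies in $Y$. If $z<-\rho$, the state is $l_j$, where $P_j$ is trader 1's cell; announce $X(l_j)$. The payoff is
\[
-2\eta(X-z)-\eta^2+\mathbf 1_{\{z<-\rho\}}(X-z+\eta)^2 .
\]
Let $q=\lambda(z<-\rho)$. Under $\bar p(\cdot|A)$ we have $EX=-\eta$ and $Ez\ge-\rho-q$. Since $X(l_1)-X(l_2)=1/2$,
\[
\tfrac13(X(l_1)-x)^2+\tfrac16(X(l_2)-x)^2\ge\tfrac1{36}\qquad\text{for all }x .
\]
The worth is thus at least $\eta^2-2\eta\rho+q(1/36-2\eta)$. As $N\ge72$, this is at least $\Gamma=\eta^2-2\eta\rho$. The condition of Lemma \ref{l:follow} becomes
\[
\frac1{1-\theta\delta}<1+\delta\,\frac N{N+1}\,(1-2N\rho),
\]
which holds for all small $\delta$. A PBE is a Nash equilibrium, so for small $\varepsilon$ every PBE aggregates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:menu}]
Let $\Menu=\{\R_0,\R_e,\R_l\}$, where $\R_l$ tells whether $\omega\in\{l_1,l_2\}$. Put $c=\eta^3$ and $cK(\R_l)=\frac12-\gamma$, where $\gamma=(1-\delta)\eta^2$.

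We first check that $\bar\mu$ is quiet. On cells outside $Q$, any informative signal costs more than the variance of $X$. On $P_j$, consider a deterministic plan and its first informative purchase. If that is $\R_l$, it costs more than the variance $\eta^3+1/(2N+2)$. If it is $\R_e$, the plan then earns at most $\eta^4$ in state $e_j$. On $A$ it earns at most $\eta^2$ without $\R_l$, and at most $\delta(\eta^2+\gamma)\le\eta^2$ with it. These gains average to at most $\eta^3=c$, so the value is at most zero. The cell $Q$ follows because $W_\pi$ is linear in the belief.

At his follow-up, trader 1 with cell $P_j$ computes the posterior mean $x$ of $X$ given $z$, starting from $\bar p(\cdot|A\cap P_j)$. He can announce $x$, or buy $\R_l$ and announce $X$. The better option earns
\[
G_j(x,z)=(x-z)^2+\Big[(x-X(l_j))(X(h_j)-x)-\tfrac12+\gamma\Big]^+,\qquad x\in[X(l_j),X(h_j)].
\]
If $G_1(x_1,z)+G_2(x_2,z)=0$, then $x_1=x_2=z$, so $u=z+\eta\in[-\frac12,\frac12]$. The two products are then $\frac12\pm\frac u2-u^2$, and the larger is at least $\frac12$. This is a contradiction. By compactness, $G_1+G_2\ge G$ for some $G>0$ that does not depend on $\varepsilon$.

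Both $G_j$ are nonnegative, $z$ has the same law in $l_1$ and $l_2$, and each of these states has probability at least $1/6$ given $A$. The follow-up is therefore worth at least $G/6$, whatever the others do. By Lemma \ref{l:follow}, for small $\varepsilon$ every Nash equilibrium aggregates.

A plan never benefits from a signal that costs more than $M$. After such a revealing signal is added, $\bar\mu$ is still quiet and case (A) of Theorem \ref{t:main} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{t:cheap} and Corollary \ref{c:class}}

\begin{proof}[Proof of Theorem \ref{t:cheap}(a)]
Let $2\gamma$ be the smallest gap between distinct payoffs. On the compact set $D=\{p:E_p|X-E_pX|\ge\gamma\}$, the value of learning $X$, namely $E_p[s(X,X)-s(E_pX,X)]$, is at least some $u>0$. By the law of large numbers, a fixed finite list $\R^0,\dots,\R^T$ of signals of finite cost allows $X$ to be guessed with error probability at most $u/(2M)$ in every state. The plan that buys this list and announces the guess satisfies
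\[
W_\pi(p,E_pX)\ge\delta^Tu/2-c\sum_{t\le T}K(\R^t)\qquad\text{for all }p\in D.
\]
This is positive for all $c$ below some $c_0>0$.

For such $c$, at a quiet consensus with value $v$, no cell's belief lies in $D$. Each cell of positive probability therefore gives positive probability to a payoff at distance less than $\gamma$ from $v$. There is only one such payoff $d$, and no payoff lies strictly between $v$ and $d$. As $X$ is not anchored, the consensus is degenerate. Now apply Theorem \ref{t:main}(a).
\end{proof}

For part (b) we need to know that a nearly certain trader gains little per unit of cost, however he samples.

\begin{lemma}\label{l:hell}
Let a plan lead from the belief $p$ to the random posterior $p'$, and let $d$ be a payoff. With $C=16|\Omega|(\max X-\min X)^2$,
\[
E\,(E_{p'}X-E_pX)^2\le C\,p(X\ne d)\;E\sum_{t\le T}H(\R^t).
\]
\end{lemma}

\begin{proof}
We have $E_{p'}X-E_pX=\sum_{\omega:X(\omega)\ne d}(X(\omega)-d)(p'(\omega)-p(\omega))$. By Cauchy--Schwarz it suffices to show, for each $\omega$ with $e=p(\omega)>0$, that
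\begin{equation}\label{one}
E\,(p'(\omega)-e)^2\le16e\,E\sum_{t\le T}H(\R^t).
\end{equation}
For $x\in[0,1]$ we have $(x-e)^2\le2(x-e)^2/(x+e)=2\big(x-3e+4e^2/(x+e)\big)$. Since $E\,p'(\omega)=e$,
\[
E\,(p'(\omega)-e)^2\le8e^2\,E\Big[\frac1{p'(\omega)+e}-\frac1{2e}\Big].
\]
Consider one purchase $\R$, made when $\omega$ has probability $x>0$. Let $\bar\R$ be the predictive distribution of the realization $\tau$. The new probability of $\omega$ is $x\Lambda$, where $\Lambda=\R(\tau|\omega)/\bar\R(\tau)$ has mean one. Hence
\[
E\Big[\frac1{x\Lambda+e}\Big]-\frac1{x+e}
=E\,\frac{x^2(\Lambda-1)^2}{(x+e)^2(x\Lambda+e)}
\le\frac1e\,E\,\frac{(\Lambda-1)^2}{\Lambda+1},
\]
because $x\Lambda+e\ge\min(x,e)(\Lambda+1)$ and $ex^2\le(x+e)^2\min(x,e)$. The last expectation equals
\[
\sum_\tau\frac{(\R(\tau|\omega)-\bar\R(\tau))^2}{\R(\tau|\omega)+\bar\R(\tau)}
\le2\sum_\tau\Big(\sqrt{\R(\tau|\omega)}-\sqrt{\bar\R(\tau)}\Big)^2\le2H(\R),
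\]
by convexity of squared Hellinger distance. If $x=0$, the probability does not move. Summing over the purchases gives \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cheap}(b)]
Let $\mu$, $v$ and $d$ witness that $X$ is anchored. If $v=d$, multiply the mass of $\{X=d\}$ by a large constant and normalize. If $v\ne d$, take $v'$ strictly between them and put
\[
\mu'(\omega)\propto\mu(\omega)\,\frac{X(\omega)-v}{X(\omega)-v'}
\]
on the support of $\mu$. By (ii) these weights are nonnegative. They define a consensus with value $v'$, which is non-degenerate because no state in the support pays $v'$. As $v'\to d$, the weights on $\{X=d\}$ diverge and the others stay bounded.

In either case, (i) yields non-degenerate consensuses $\mu'$ for which $\mu'(X\ne d\,|\,P)$ is as small as we wish on all cells of positive probability. Once it is at most $c'b/(LC)$, Lemma \ref{l:hell} shows that $\mu'$ is $((K,c'),1)$-quiet. Take $c'=c$ and use \eqref{repeat} for a Nash equilibrium. Take $c'=(1-\delta)c$ and use Theorem \ref{t:pbe}(a) for a PBE.
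\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
Suppose payoffs are distinct and (i) holds with $d=X(\omega^*)$. Every $\omega$ in the support then satisfies $\omega^*\in\bigcap_i\Pi_i(\omega)=\{\omega\}$, so the consensus is degenerate. Thus $X$ is not anchored.

If $X$ has two payoffs, a non-degenerate consensus has its value strictly between them, so each cell of positive probability gives weight to both. A non-separable $X$ is therefore anchored. A separable $X$ aggregates by Theorem \ref{t:main}(a).
\end{proof}

\end{document}
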